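\documentclass{amsart}
\usepackage{amssymb}

\title[Non-uniqueness of systolic boundaries]{A systolic group need not
  determine its systolic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\sys}{\partial_{\mathrm{sys}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{abstract}
Osajda and Przytycki constructed a boundary for systolic complexes that
plays the role of the visual boundary of a CAT(0) space.
We show that its homeomorphism type is not determined by a group acting
geometrically on the complex.
For every $N$ we give an explicit torsion-free group that acts freely and
cocompactly on $N$ two-dimensional systolic complexes with pairwise
non-homeomorphic systolic boundaries.
\end{abstract}
\maketitle

\section{Introduction}
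Systolic complexes were developed by Januszkiewicz and
\'Swi\k{a}tkowski \cite{JS} as a simplicial counterpart of CAT(0) spaces.
A group is \emph{systolic} if it acts geometrically on such a complex.
Osajda and Przytycki \cite{OP} compactified these complexes by a
\emph{systolic boundary}, and used it to prove the Novikov conjecture for
torsion-free systolic groups.
Their construction depends on the complex, and leaves open whether the
resulting space depends only on the group.

For CAT(0) groups the corresponding question was answered negatively by
Croke and Kleiner \cite{CK}.
Later examples include those of Wilson \cite{Wil}, Mooney \cite{Moo}, and
Schreve and Stark \cite{SS}.
More recently, Danielski \cite{Dan} adapted the Croke--Kleiner example to
boundaries of injective metric spaces.
That example rests on varying the angle between two directions in a flat
along which the space branches.
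In a complex made of equilateral triangles two such directions always meet
at angle $\pi/3$, so this deformation is not available.
We know of no earlier example of a group with two different systolic
boundaries. We prove:

\begin{theorem}
For every $n\geq 2$ there is a torsion-free group $G_n$ that acts freely
and cocompactly on $2n$ two-dimensional systolic complexes whose systolic
boundaries are pairwise non-homeomorphic.
\end{theorem}

We keep the flats fixed and attach surfaces to them along zigzag paths.
The surfaces carry enough negative curvature to make up for the corners of
the paths, so the asymptotic slopes of the paths can be varied.
Varying them amounts to the shear of $F_n\times\Z$ studied by Bowers and
Ruane \cite{BR}, and does not change the group.
We show that the boundary remembers how many different slopes occur.
As in \cite{CK}, we do this by first recognizing the boundaries of product
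subspaces and their poles.

\section{Good geodesics and the systolic boundary}\label{sec:boundary}
A two-dimensional simplicial complex $X$ is \emph{systolic} if it is simply
connected and no vertex link contains a cycle of length less than $6$.
Equivalently, $X$ is CAT(0) when its triangles are made equilateral of side
$1$; see \cite[II.5]{BH}.
Throughout, $X$ is such a complex and admits a geometric group action.
We write $|vw|$ for the distance between vertices in the $1$--skeleton,
which is quasi-isometric to the CAT(0) metric.
We write $[x,y]$ for the CAT(0) geodesic, $\partial X$ for the visual
boundary, and $\partial Y\subset\partial X$ for the limit set of a subset
$Y\subset X$.

A subcomplex is \emph{convex} if it contains every $1$--skeleton geodesic
between two of its vertices.
We use two standard facts from \cite[Section~7]{JS} and
\cite[Section~4]{HS}.
First, a connected subcomplex $Y$ is convex if, for each vertex $v\in Y$,
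every embedded path in the link of $v$ in $X$ that meets the link of $v$ in
$Y$ exactly in its endpoints has length at least $3$.
Second, combinatorial balls around convex subcomplexes are convex.
The link condition in the first fact also makes $Y$ locally convex, and
hence convex, for the CAT(0) metric.

Osajda and Przytycki \cite[Section~3]{OP} single out certain geodesics in
the $1$--skeleton, called \emph{good}, and find a constant $D$ such that:
\begin{enumerate}
\item[(G1)] Any two vertices are joined by a good geodesic.
Subpaths of good geodesics are good, and a ray is good if its finite
subpaths are.
\item[(G2)] If $(v_0,\dots,v_m)$ and $(w_0,\dots,w_l)$ are good geodesics
with $v_0=w_0$, then
$|v_{\lfloor cm\rfloor}w_{\lfloor cl\rfloor}|\leq c|v_mw_l|+D$ for all
$c\in[0,1]$.
\end{enumerate}
Fix a vertex $o$, and let $\mathcal R$ be the set of good rays from $o$.
It is compact in the topology of pointwise convergence.
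The \emph{systolic boundary} $\sys X$ is the set of classes of rays in
$\mathcal R$ at finite Hausdorff distance from one another.
About its topology \cite[Sections~4 and~5]{OP} we need only the following:
\begin{enumerate}
\item[(G3)] The space $\sys X$ is Hausdorff, and every neighborhood of the
class of $\eta\in\mathcal R$ contains the classes of all rays that share a
sufficiently long initial segment with $\eta$.
\end{enumerate}
Thus $\mathcal R\to\sys X$ is a continuous surjection from a compact space
to a Hausdorff space, so it is a quotient map.

\begin{proposition}
Suppose there is a $C$ such that every finite good geodesic is at Hausdorff
distance at most $C$ from the CAT(0) geodesic with the same endpoints.
Then $\sys X$ is homeomorphic to $\partial X$.
\end{proposition}
\begin{proof}
Let $\eta\in\mathcal R$.
For $i\leq j$ the segment $[o,\eta(j)]$ passes within $C$ of $\eta(i)$.
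These segments therefore converge to a CAT(0) ray at Hausdorff distance at
most $C$ from $\eta$. Call its endpoint $e(\eta)$.
We have $e(\eta)=e(\eta')$ exactly when $\eta$ and $\eta'$ define the same
point of $\sys X$.

If $\eta$ and $\eta'$ agree up to time $i$, then the rays to $e(\eta)$ and
$e(\eta')$ both pass within $C$ of $\eta(i)$. So $e$ is continuous.
Given $\xi\in\partial X$, choose good geodesics from $o$ to vertices
converging to $\xi$.
A subsequence converges to some $\eta\in\mathcal R$, which stays within $C$
of the ray to $\xi$. So $e$ is surjective.
Hence $\partial X$ and $\sys X$ are quotients of $\mathcal R$ by the same
equivalence relation.
\end{proof}

To verify the hypothesis in our examples we need to know that good
geodesics are straight near flats; compare Prytu{\l}a \cite{Pry}.

\begin{lemma}
For every $C$ there is a $C'$ with the following property.
Let $E\subset X$ be a subcomplex isomorphic to the equilateral tiling of
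the plane and convex in both metrics.
If $\gamma$ is a good geodesic whose endpoints $x,y$ are within $C$ of $E$,
then $\gamma$ is at Hausdorff distance at most $C'$ from $[x,y]$.
\end{lemma}
\begin{proof}
Write $\gamma=(v_0,\dots,v_m)$, with $m\geq1$, and measure $C$ in the
$1$--skeleton.
Balls around $E$ are convex, so there are vertices $u_i\in E$ with
$|u_iv_i|\leq C$.
Fix $i$ and set $c:=i/m$.
For any vertex $w$, apply (G2) to $\gamma$ and a good geodesic from $v_0$
to $w$ to get:
\begin{equation}\label{eq:convex}
|v_iw|\leq (1-c)|v_0w|+c|v_mw|+D+1.
\end{equation}
Identify $E$ with $\R^2$.
The distance between vertices of $E$ is given by a hexagonal norm, which is
the maximum of six linear functionals.
For each of these functionals $\lambda$ we can choose a distant vertex
$w\in E$ such that $|u_jw|=\lambda(w-u_j)$ for all $j$.
Then \eqref{eq:convex} gives:
\[\lambda\bigl((1-c)u_0+cu_m-u_i\bigr)\leq D+1+2C.\]
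This holds for all six functionals, so $u_i$ is uniformly close to
$(1-c)u_0+cu_m$.
Thus $\gamma$ is uniformly close to $[u_0,u_m]$, and hence to $[x,y]$.
\end{proof}

\section{The examples}
Fix $n\geq 2$.
Let $T$ be the Cayley tree of the free group
$F_n=\langle a_1,\dots,a_n\rangle$, with edges of length $n\sqrt3$.
For each edge $e$, tile the strip $e\times\R$ by $2n$ vertical columns of
unit equilateral triangles, so that the vertices on its two boundary lines
have integer height.
This triangulates $T\times\R$.
The group $F_n\times\langle z\rangle$ acts on it freely, cocompactly, and
simplicially, where $z$ is the unit vertical translation.
Let $M$ be the quotient.

Let $\mathbf k=(k_1,\dots,k_n)\in\{0,\dots,n\}^n$.
For each $i$, take the edge path from $(1,0)$ to $(a_i,k_i)$ that crosses
each column once, with $n+k_i$ edges rising by $\frac12$ followed by
$n-k_i$ edges falling by $\frac12$.
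It projects to an embedded loop $c_i\subset M$ of length $2n$ representing
$a_iz^{k_i}$.

Next, let $S_0$ be a compact orientable surface glued from triangles, with
one boundary component and $2n$ vertices, all on the boundary, such that at
least $6$ corners of triangles meet at each vertex.
To build one, start with a triangulated $2n$--gon and repeatedly replace a
triangle by a one-holed torus triangulated without new vertices.
Such a replacement does not decrease the number of corners at any vertex,
and can be made to increase it at a chosen one.
Let $S$ be the double of $S_0$, and let $c\subset S$ be the doubling curve.

Define $K_{\mathbf k}$ by attaching $n$ copies of $S$ to $M$, identifying
the curve $c$ in the $i$th copy with $c_i$.
Its fundamental group is the amalgam of $F_n\times\langle z\rangle$ with
$n$ copies of $\pi_1S$ over the subgroups $\langle a_iz^{k_i}\rangle$.
Since $a_i\mapsto a_iz^{k_i}$, $z\mapsto z$ is an automorphism, this group
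does not depend on $\mathbf k$ up to isomorphism.
Call it $G_n$. It is torsion-free.

Let $X=X_{\mathbf k}$ be the universal cover of $K_{\mathbf k}$.
The link of a vertex in $M$ consists of two points, the vertical
directions, joined by $2$ or $2n$ arcs of length $3$.
Its link in $K_{\mathbf k}$ is obtained by attaching further arcs of length
at least $6$.
So links have no cycles of length less than $6$.
Hence $X$ is a CAT(0) simplicial complex of equilateral triangles, that is,
a systolic complex, on which $G_n$ acts freely and cocompactly.

\medskip

Call the copies of $T\times\R$ in $X$ \emph{blocks}, the copies of the
universal cover of $S$ \emph{planes}, and the lines covering the loops
$c_i$ \emph{seams}.
The blocks and planes are the vertices of the Bass--Serre tree of the
amalgam, and the seams are its edges.
Every vertex of $X$ lies in a unique block.
A seam $L$ divides $X$ into two closed \emph{sides}, which intersect in
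$L$.
If $L$ is a seam of a block or plane $Y$, we say that the side not
containing $Y$ lies \emph{behind} $L$.
Each component of $X\setminus Y$ lies behind a single seam of $Y$.

For a line $\ell\subset T$, the flat $\ell\times\R$ in a block satisfies
the link condition of Section~\ref{sec:boundary}, so it is convex in both
metrics.
Any two points of a block lie in such a flat.
Thus each block $B$ is convex, and $\partial B$ is the suspension of the
Cantor set $\partial T$.
Its suspension points are the \emph{poles} of $B$.
Its other points have coordinates
$(\xi,\theta)\in\partial T\times(-\frac\pi2,\frac\pi2)$, and fixing $\xi$
gives a \emph{meridian}.

Each seam $L$ lies in one of these flats, uniformly close to a straight
line. So $\partial L$ consists of two points, which we call \emph{marks}.
The marks \emph{of} a block are those of its seams.

\medskip

\noindent\textbf{Claim 1:} The spaces $\sys X$ and $\partial X$ are
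homeomorphic.

\smallskip

\noindent\textbf{Claim 2:} Every homeomorphism
$\partial X_{\mathbf k}\to\partial X_{\mathbf k'}$ takes the boundary of a
block $B$ onto the boundary of a block $B'$.
It takes the poles of $B$ to the poles of $B'$, and the marks of $B$ onto
the marks of $B'$.

\medskip

We first deduce the Theorem.
Set $\theta_i:=\arctan\bigl(k_i/(n\sqrt3)\bigr)$.
The marks of a block $B$ are the points $(ga_i^{+\infty},\theta_i)$ and
$(ga_i^{-\infty},-\theta_i)$, for $g\in F_n$ and $1\leq i\leq n$.
Every $F_n$--orbit in $\partial T$ is dense, so the closure of the set of
marks of $B$ is:
\[\partial T\times\{\pm\theta_1,\dots,\pm\theta_n\}.\]
This set meets each meridian in exactly
$\nu(\mathbf k):=\#\{\pm k_1,\dots,\pm k_n\}$ points.
The meridians are the components of the complement of the poles in
$\partial B$.
By the two Claims, $\nu(\mathbf k)$ is therefore determined by the
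homeomorphism type of $\sys X_{\mathbf k}$.
For $1\leq j\leq n$, choosing $\{k_1,\dots,k_n\}=\{0,\dots,j-1\}$ gives
$\nu=2j-1$, and choosing $\{k_1,\dots,k_n\}=\{1,\dots,j\}$ gives $\nu=2j$.
We obtain $2n$ pairwise non-homeomorphic systolic boundaries of $G_n$.

\begin{proof}[Proof of Claim 1]
We verify the hypothesis of the Proposition.
Here `uniformly' means with bounds depending only on $X$ and on constants
already chosen.

Fix a hyperbolic metric on $S$ in which $c$ is geodesic.
This identifies each plane $P$ with $\mathbb H^2$.
The inclusion of $P$ in $X$ is a quasi-isometric embedding.
Indeed, each excursion from $P$ of a CAT(0) geodesic between points of $P$
begins and ends on one seam, and can be replaced by a segment of that seam
that is at most twice as long.

Let $\gamma$ be a good geodesic or a CAT(0) geodesic with endpoints within
some distance $C$ of $P$.
The closure of a component of $\gamma\setminus P$ is a geodesic of the same
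kind. It lies behind a seam $L$ of $P$, so its endpoints are within $C$ of
$L$.
It is uniformly close to the CAT(0) geodesic between these endpoints: for
good geodesics this is the Lemma, applied to the flat containing $L$.
Since $L$ is uniformly close to a geodesic line, the component stays
uniformly close to $L$.
So $\gamma$ stays uniformly close to $P$, and tracks a uniform
quasi-geodesic of $P$.
By stability of quasi-geodesics in $\mathbb H^2$, it is uniformly close to
the hyperbolic geodesic between points of $P$ near its endpoints.
This has two consequences, the first of which also uses the Lemma for
blocks.
\begin{enumerate}
\item[(a)] If the endpoints $x,y$ of a good geodesic are within $C$ of a
common block or plane, then it is at uniformly bounded Hausdorff distance
from $[x,y]$.
\item[(b)] Let $L\neq L'$ be seams of a plane, and let $q\in L$ and
$q'\in L'$ be the feet of their hyperbolic common perpendicular.
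Every good or CAT(0) geodesic that meets both $L$ and $L'$ passes uniformly
close to $q$ and to $q'$.
\end{enumerate}
For (b), note that distinct lifts of the simple closed geodesic $c$ are a
definite distance apart, so the statement holds for hyperbolic geodesics.

Now let $\gamma$ be a good geodesic between arbitrary vertices $x$ and $y$.
Let $B_0,P_1,B_1,\dots,P_m,B_m$ be the path in the Bass--Serre tree from
the block of $x$ to the block of $y$.
Let $q_{2j-1}\in B_{j-1}$ and $q_{2j}\in B_j$ be the feet given by (b) for
the two seams of $P_j$ on this path, and set $q_0:=x$ and $q_{2m+1}:=y$.
Both $\gamma$ and $[x,y]$ meet all of these seams, so both pass uniformly
close to every $q_i$.

Choose a vertex $t_i\in\gamma$ uniformly close to $q_i$, with $t_0=x$ and
$t_{2m+1}=y$.
The points $q_i$ and $q_{i+1}$ lie in a common block or plane.
By (a), the subpath of $\gamma$ between $t_i$ and $t_{i+1}$ is uniformly
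close to $[t_i,t_{i+1}]$.
By convexity of the CAT(0) metric, this segment lies in a uniform
neighborhood of $[x,y]$.
The subpaths cover $\gamma$, so $\gamma$ lies in a uniform neighborhood of
$[x,y]$.
Since $\gamma$ is a path from $x$ to $y$, its projection to $[x,y]$ is
onto, so the Hausdorff distance is uniformly bounded too.
\end{proof}

\begin{proof}[Proof of Claim 2]
We characterize poles, block boundaries, and marks in terms of the topology
of $\partial X$. We begin with three observations.
\begin{enumerate}
\item[(i)] \emph{The limit sets of the two sides of a seam $L$ are closed,
cover $\partial X$, and intersect in $\partial L$.}
Indeed, a basic neighborhood of a boundary point in the cone topology meets
$X$ in a connected set, so if it meets both sides then it meets $L$.
\item[(ii)] \emph{If $Y$ is a block or plane, every point of
$\partial X\setminus\partial Y$ is in the limit set of the side behind some
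seam of $Y$.}
Indeed, a ray to that point eventually stays in one component of
$X\setminus Y$.
\item[(iii)] \emph{For each plane $P$, the set $\partial P$ is a circle in
which marks are dense. Distinct blocks have disjoint boundaries.}
By the proof of Claim~1, hyperbolic geodesics of $P$ are uniformly close to
CAT(0) geodesics. So $\partial P$ is identified with $\partial\mathbb H^2$,
where the endpoints of lifts of $c$ are dense.
Distinct blocks lie behind distinct seams $L,L'$ of some plane, and by (i)
their boundaries can meet only in $\partial L\cap\partial L'=\emptyset$.
\end{enumerate}

Let $A\subset\partial X$ be a connected set that has more than one point
and contains no mark. We show that $A$ lies in the boundary of a block.
By (i), for each seam the set $A$ is contained in the limit set of one side
and misses the limit set of the other.
Orient each edge of the Bass--Serre tree toward the first of these sides.

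Suppose that the tree contains an infinite oriented ray.
Fix a basepoint in its initial block or plane.
Every CAT(0) ray from the basepoint to a point of $A$ crosses all the seams
along the oriented ray.
By (b), it passes uniformly close to the corresponding sequence of feet.
This sequence is unbounded, since a bounded set meets only finitely many
seams.
At most one CAT(0) ray from the basepoint can do this, which contradicts
the choice of $A$.
Hence some vertex $Y$ of the tree has no outgoing edge.
By (ii) we have $A\subset\partial Y$, and by (iii) $Y$ is a block.

\smallskip
\emph{Poles.}
For distinct $p,q\in\partial X$ and $Z\subset\partial X$, let $U(p,q;Z)$ be
the union of all arcs from $p$ to $q$ whose interiors miss $Z$.
We assert that $p$ and $q$ are the poles of a block if and only if
$U(p,q;Z)\neq\emptyset$ for every countable set $Z$.

The poles of a block have this property, because there are uncountably many
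meridians.
Conversely, suppose that $p$ and $q$ have it.
Let $Z_0$ be the set of all marks, which is countable.
We have just shown that an arc from $p$ to $q$ whose interior misses $Z_0$
lies in the boundary of a block $B$. By (iii), $B$ is determined by $p$.
If $p$ were not a pole of $B$, every such arc would begin with a
nondegenerate subarc of the meridian through $p$, since $\partial T$ is
totally disconnected.
Adding to $Z_0$ a countable dense subset of that meridian would then give a
countable set $Z$ with $U(p,q;Z)=\emptyset$.
So $p$ is a pole of $B$, and likewise so is $q$.

\smallskip
\emph{Block boundaries.}
If $p$ and $q$ are the poles of $B$, then:
\[\partial B=\bigcap_{Z\text{ countable}}\overline{U(p,q;Z)}.\]
Indeed, each $U(p,q;Z)$ contains all but countably many meridians, and
their union is dense in $\partial B$.
On the other hand, $U(p,q;Z_0)\subset\partial B$.

\smallskip
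\emph{Marks.}
A point $p\in\partial B$ is a mark of $B$ if and only if it is an endpoint
of an arc $J\subset\partial X$ with $J\cap\partial B=\{p\}$.
To see this, suppose first that $p\in\partial L$, where $L$ is the seam
between $B$ and a plane $P$.
By (i), the circle $\partial P$ meets $\partial B$ only in $\partial L$, so
it contains such an arc.
Conversely, let $J$ be such an arc.
By (ii), some point of $J\setminus\{p\}$ lies in the limit set $\Lambda$ of
the side behind a seam $L$ of $B$.
The set $J\setminus\{p\}$ is connected and misses $\partial L$, so by (i)
it is contained in $\Lambda$.
Since $\Lambda$ is closed, $p\in\Lambda\cap\partial B=\partial L$.

These three characterizations hold for every $\mathbf k$ and are preserved
by homeomorphisms.
\end{proof}

The proof uses nothing about good geodesics beyond (G1)--(G3), so no other
choice of geodesics with these properties would give a boundary that
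depends only on the group.
For a fixed group our invariant takes only finitely many values.
We do not know whether a single group can have infinitely many pairwise
non-homeomorphic systolic boundaries.

\end{document}
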